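\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mechanism}[theorem]{Mechanism}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Truthful Division into Connected Pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We ask whether a cake can be divided truthfully when each of $k$
  players must get a single interval. For deterministic mechanisms the
  known answers are negative. We show that for randomized mechanisms
  the answer depends on whether cake may be thrown away. If it may
  not, then no mechanism that is truthful in expectation guarantees
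  every player any fixed positive share. If it may, then there is such
  a mechanism which gives every player at least $1/(8(k-1))$ of her
  value in every outcome. The order of this guarantee is optimal, and
  proportionality is out of reach: no mechanism guarantees more than
  $1/(k+1)$.

  We then consider cakes that are graphs, divided into connected
  pieces, and rectangular estates, divided into rectangles. In both
  cases a truthful mechanism guarantees a share of $1/(32k)$.
\end{abstract}

\section{Introduction}
Many of the resources that are modeled as a ``cake'' lose their worth
when they are broken up. A tenant wants one stretch of the season and
a builder wants one stretch of the shore, and neither has use for a
hundred fragments of the same total length. A division of such a
resource should give each player a connected slice.

Connected fair divisions are known to exist, and so are truthful fair
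mechanisms. The known truthful mechanisms, however, work by cutting
the cake into fragments. In this paper we determine when truthfulness,
connectivity and a guaranteed share can be had together, and find the
best guarantee up to a constant factor.

\subsection{Background}
A division among $k$ players is {\em proportional} if every player
values her slice at $1/k$ of the cake or more. When preferences are
known, connectivity does not stand in the way of fairness. The moving
knife of Dubins and Spanier~\cite{DS} cuts an interval into $k$
intervals proportionally, and Stromquist~\cite{St} showed that this
can even be done without envy.

For other cakes the shape of the slices has a price, which is often a
constant factor. This is so for connected pieces of a graph, studied
by Bei, Elkind, Segal-Halevi and Suksompong~\cite{BESS}, and for
square plots of land, studied by Segal-Halevi, Nitzan, Hassidim and
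Aumann~\cite{SNHA}. It is therefore natural to measure a mechanism by
the share that it guarantees.

\subsubsection{Truthfulness}
Deterministic mechanisms fare badly once preferences are private.
Br\^anzei and Miltersen~\cite{BM} proved that truthful protocols in
the standard query model must leave a player with nothing. For
connected slices, Bei et al.~\cite{BCHTW} ruled out truthful envy-free
mechanisms, and Menon and Larson~\cite{ML} ruled out truthful
mechanisms that are even approximately proportional. Tao~\cite{Tao}
showed that two players cannot be served truthfully and proportionally
even with disconnected slices. Later work on connected division has
therefore relaxed the incentive requirement~\cite{BST,OS}.

Randomization is the usual way around such results. Mossel and
Tamuz~\cite{MT} and Chen et al.~\cite{CLPP} cut the cake into $k$
slices that all players consider equal, and assign them at random.
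This is truthful in expectation, and every outcome is proportional.
But such a partition can require $k(k-1)$ cuts~\cite{Alon}, so its
slices are far from connected.

The same combination of truthfulness in expectation with a guarantee
in every outcome has recently been studied for indivisible goods,
where a constant fraction of the maximin share is
attainable~\cite{MTW} and the full share is not~\cite{BF}. We know of
no earlier result, positive or negative, on whether it is attainable
for a cake with connected slices. Note that the requirement on every
outcome is essential, since handing the whole cake to a random player
is truthful, connected and proportional in expectation.

\subsection{Our Results}

\subsubsection{The Interval}
We first consider mechanisms that must allocate the whole cake, and
show that here randomization does not help. For every $k\ge2$ and
every $\alpha>0$, no truthful mechanism guarantees each player a share
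of $\alpha$ (Theorem~\ref{thm:complete}).

We next allow part of the cake to be discarded. Proportionality is
still impossible, as is any guarantee above $1/(k+1)$
(Theorem~\ref{thm:upper}). Both impossibility results use only
piecewise constant densities. They do not assume anonymity, continuity
or any bound on computation.

On the other hand, with disposal there is a truthful mechanism that
guarantees $1/(8(k-1))$, for arbitrary non-atomic measures
(Theorem~\ref{thm:main}). Thus the best guarantee is of order $1/k$
with disposal, and zero without it.

The mechanism combines two known ideas. The first is the partial
allocation mechanism of Cole, Gkatzelis and Goel~\cite{CGG}, which
maximizes the product of the utilities and charges each player by
withholding a fraction of her allocation. Bei, Tao, Wu and
Yang~\cite{BTWY} studied a randomized version of it for cakes, without
connectivity. The second is to cut into parts of equal declared value
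and choose among them at random~\cite{MT,CLPP}. What is new is that
the first idea still yields a share guarantee when it is restricted to
connected divisions. These do not form a convex set, so the bound
of~\cite{CGG} on the withheld fraction does not apply, and we bound
the utility directly instead. Connected divisions that maximize the
product were studied, without incentives, in~\cite{ABKR}.

We do not determine the optimal constant. Our mechanism also makes no
promise about envy, and we do not claim that it can be computed
efficiently.

\subsubsection{Graphs and Land}
The mechanism needs only that slices can be split evenly and that the
cake left over by a few slices is covered by a few more. We state it
in this generality (Theorem~\ref{thm:general}). As a consequence, a
share of $1/(32k)$ can be guaranteed truthfully with connected pieces
of any connected graph, and with rectangular plots of a rectangle.

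\section{Truthful Mechanisms on the Interval}

\subsection{Connected Divisions}
Let the cake be $[0,1)$, and let there be $k\ge2$ players. A {\em
slice} is an interval $[a,b)\subseteq[0,1)$, possibly empty. A {\em
division} is a tuple $(C_1,\ldots,C_k)$ of disjoint slices. It is {\em
complete} if the slices cover the cake.

Player $i$ has a non-atomic Borel probability measure $\mu_i$, and
declares such a measure $\nu_i$. A {\em mechanism} maps the
declarations to a random division. For an interval $J$ of positive
length we write $\lambda_J$ for the uniform probability measure on
$J$.

\begin{definition}
  A mechanism is {\em truthful} if, for every player $i$, every
  $\mu_i$ and all declarations of the other players, $\E[\mu_i(C_i)]$
  is maximized by declaring $\nu_i=\mu_i$. It {\em guarantees}
  $\alpha$ if, for all declarations, with probability one
  $\nu_i(C_i)\ge\alpha$ for every $i$. It is {\em complete} if its
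  division is complete with probability one.
\end{definition}

For a non-empty set $N$ of players, let
\[
  W(N)=\max\prod_{j\in N}\nu_j(I_j),
\]
where the maximum is over tuples $(I_j)_{j\in N}$ of disjoint slices.
It is attained: for each left-to-right order of the players the
endpoints range over a compact set, and the product is continuous
because the measures have no atoms.

The following lemma bounds the effect on $W$ of one more player.

\begin{lemma}
  \label{lem:insert}
  If $N$ is non-empty and $i\notin N$, then
  $W(N\cup\{i\})\ge W(N)/(4|N|)$. In particular, $W$ is always
  positive.
\end{lemma}
\begin{proof}
  Take slices $(I_j)_{j\in N}$ that attain $W(N)$. Enlarging a slice
  does not decrease its value, so we may assume that they cover the
  cake. Then $\nu_i(I_j)\ge1/|N|$ for some $j\in N$. Cut $I_j$ into
  two intervals of equal $\nu_j$-measure. Give player $i$ the one of
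  larger $\nu_i$-measure, and leave the other to player $j$. Player
  $i$ gets at least $1/(2|N|)$, and the product of the other players'
  values is $W(N)/2$. Positivity follows by induction, since
  $W(\{j\})=1$.
\end{proof}

\subsection{Truthful Mechanisms}

\subsubsection{What cannot be guaranteed}
We begin by explaining why our mechanism has to discard cake.

\begin{theorem}
  \label{thm:complete}
  For every $k\ge2$ and $\alpha>0$, no complete truthful mechanism
  guarantees $\alpha$. This holds even if all measures are restricted
  to have piecewise constant densities.
\end{theorem}

The proof is given in Appendix~\ref{app:complete}. Its idea is that in
a complete division the leftmost player can force her slice to reach a
little way into the region that her neighbor values. We construct one
measure for her that makes this worthwhile at many scales at once. The
neighbor then keeps gaining by declaring narrower regions, until her
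share would have to exceed one.

Disposal does not restore proportionality. In the next proof, as
in~\cite{BF}, a player's declaration uses the guarantee itself to
force an outcome that she likes.

\begin{theorem}
  \label{thm:upper}
  For every $k\ge2$, no truthful mechanism guarantees any
  $\alpha>1/(k+1)$. This holds even if all measures are restricted to
  have piecewise constant densities.
\end{theorem}
\begin{proof}
  Suppose that a truthful mechanism guarantees $\alpha>\eta$, where
  $\eta=1/(k+1)$. Cut the cake into $2k+3$ intervals of equal length,
  named from left to right
  \[
    X,\ A_1,\ Y_2,\ G,\ Y_1,\ A_2,\ Z_2,\ A_3,\ Z_3,\ \ldots,\ A_k,\ Z_k .
  \]
  Let $\mu_j=(1-\eta)\lambda_{A_j}+\eta\lambda_G$ for $j=1,2$, and let
  $\mu_j=\lambda_{A_j}$ for $j\ge3$. If player $j$ declares $\mu_j$,
  then no other player's slice can contain $A_j$, as this would leave
  player $j$ at most $\eta$.

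  Fix $i\in\{1,2\}$ and let every $j\ne i$ declare $\mu_j$. Suppose
  that player $i$ declares the measure that spreads mass $\eta$
  uniformly on each of the $k+1$ intervals
  \[
    X,\ Y_i,\ Z_2,\ \ldots,\ Z_k .
  \]
  Since $\eta<\alpha$, her slice meets at least two of these
  intervals. Being connected, it meets two consecutive ones and
  contains the gap between them.

  There are $k$ such gaps, and the $j$th contains $A_j$. The only gap
  that her slice can contain is therefore the $i$th. For $i=1$ this is
  $A_1\cup Y_2\cup G$, and for $i=2$ it is $G\cup Y_1\cup A_2$. In
  both cases her slice has $\mu_i$-measure one.

  By truthfulness, when all players declare their true measures we
  have $\E[\mu_1(C_1)]=\E[\mu_2(C_2)]=1$. Then
  $\lambda_G(C_1)=\lambda_G(C_2)=1$ with probability one, which is
  impossible for disjoint slices.
\end{proof}

\subsubsection{Division with disposal}
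We need a way to give a player a prescribed fraction of an interval.
She must receive that fraction in expectation whatever her true
measure is. If she is truthful, she must also receive a connected and
valuable slice in every outcome.

\begin{lemma}
  \label{lem:fraction}
  Let $I$ be a slice, let $\nu$ be a non-atomic probability measure,
  and let $0<f\le1$. There is a random slice $C\subseteq I$ such that
  \begin{enumerate}
  \item $\E[\mu(C)]=f\mu(I)$ for every probability measure $\mu$;
  \item $\nu(C)\ge f\nu(I)/2$ always.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $r=\lfloor1/f\rfloor\ge1$, so that $1/(r+1)<f\le1/r$. Choose
  $\theta\in[0,1]$ with
  \[
    \frac{\theta}{r}+\frac{1-\theta}{r+1}=f .
  \]
  Let $K=r$ with probability $\theta$, and $K=r+1$ otherwise. Cut $I$
  into $K$ intervals of equal $\nu$-measure, and let $C$ be one of
  them, chosen uniformly at random.

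  Given $K$, the expectation of $\mu(C)$ is $\mu(I)/K$. Since
  $\E[1/K]=f$, the first claim follows. The second holds because
  $\nu(C)=\nu(I)/K$ and $K\le1/f+1\le2/f$.
\end{proof}

Write $W=W(\{1,\ldots,k\})$ and
$W_{-i}=W(\{1,\ldots,k\}\setminus\{i\})$.

\begin{mechanism}
  \label{mech:main}
  Given the declarations $\nu_1,\ldots,\nu_k$, select a division
  $(I_1,\ldots,I_k)$ that attains $W$, breaking ties by a fixed rule.
  For each player $i$ let
  \[
    f_i=\frac{\prod_{j\ne i}\nu_j(I_j)}{W_{-i}} .
  \]
  Give player $i$ the random slice $C_i\subseteq I_i$ that
  Lemma~\ref{lem:fraction} provides for $I_i$, $\nu_i$ and $f_i$.
  Discard the rest of the cake.
\end{mechanism}

The mechanism is well defined. Indeed, $f_i>0$ by
Lemma~\ref{lem:insert}, and $f_i\le1$ by the definition of $W_{-i}$.
The slices $C_i$ are disjoint because the $I_i$ are.

\begin{proposition}
  \label{prop:truthful}
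  Mechanism~\ref{mech:main} is truthful.
\end{proposition}
\begin{proof}
  Fix the declarations of the players other than $i$. Whatever player
  $i$ declares, the first part of Lemma~\ref{lem:fraction} gives
  \[
    \E[\mu_i(C_i)]=f_i\,\mu_i(I_i)
    =\frac{\mu_i(I_i)\prod_{j\ne i}\nu_j(I_j)}{W_{-i}} .
  \]
  The denominator does not depend on her declaration. The numerator
  depends on it only through the selected division. When she declares
  $\mu_i$, the selected division maximizes this numerator over all
  divisions.
\end{proof}

\begin{proposition}
  \label{prop:share}
  In Mechanism~\ref{mech:main}, for all declarations and every $i$,
  \[
    \E[\nu_i(C_i)]\ge\frac1{4(k-1)},
    \qquad\text{and always}\qquad
    \nu_i(C_i)\ge\frac1{8(k-1)} .
  \]
\end{proposition}
\begin{proof}
  By the definition of $f_i$ and Lemma~\ref{lem:insert},
  \[
    f_i\,\nu_i(I_i)=\frac{W}{W_{-i}}\ge\frac1{4(k-1)} .
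  \]
  The two claims now follow from the two parts of
  Lemma~\ref{lem:fraction}.
\end{proof}

In particular, a truthful player is protected regardless of what the
others declare. Together with Theorem~\ref{thm:upper}, these
propositions determine the optimal guarantee up to a factor of $8$ for
two players, and up to a factor of less than $8$ for none but a
bounded correction in general. Precisely:

\begin{theorem}
  \label{thm:main}
  For every $k\ge2$ there is a truthful mechanism that guarantees
  $1/(8(k-1))$. The supremum $\alpha_k$ of the guarantees of truthful
  mechanisms satisfies
  \[
    \frac1{8(k-1)}\le\alpha_k\le\frac1{k+1},
  \]
  and the ratio of these two bounds is less than $8$.
\end{theorem}

\section{Graphs and Land}

\subsection{Truthful division with general slices}
Let the cake now be a measurable space. We are given a class of
admissible probability measures and a family of measurable sets,
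called slices, which includes the cake itself. Slices are considered
disjoint if their intersection is null for every admissible measure.
Divisions, truthfulness and guarantees are defined as before.

\begin{definition}
  Let $\beta,\gamma\ge1$. The family of slices is {\em
  $(\beta,\gamma)$-regular} if the following hold for all $m\ge1$.
  \begin{enumerate}
  \item[(a)] For admissible $\nu_1,\ldots,\nu_m$, the product
    $\prod_j\nu_j(I_j)$ attains a maximum over tuples of disjoint
    slices.
  \item[(b)] Given $m$ disjoint slices, the cake can be partitioned
    into at most $\beta(m+1)$ slices so that the given slices lie in
    distinct parts.
  \item[(c)] If $\nu$ is admissible and $I$ is a slice with
    $\nu(I)>0$, then $I$ can be partitioned into $m$ slices, each of
    $\nu$-measure at least $\nu(I)/(\gamma m)$.
  \end{enumerate}
\end{definition}

\begin{theorem}
  \label{thm:general}
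  If the family of slices is $(\beta,\gamma)$-regular, then for every
  $k\ge2$ there is a truthful mechanism that guarantees
  $1/(8\beta\gamma^2k)$.
\end{theorem}
\begin{proof}
  By (a), $W(N)$ is defined as before, and $W(\{j\})=1$. We claim that
  if $W(N)>0$ and $i\notin N$, then
  \begin{equation}
    \label{eq:insert}
    W(N\cup\{i\})\ge\frac{W(N)}{4\beta\gamma(|N|+1)} .
  \end{equation}
  Apply (b) to slices that attain $W(N)$, and let each player of $N$
  hold the part that contains her slice. Some part $I$ has
  $\nu_i(I)\ge1/(\beta(|N|+1))$. If nobody holds $I$, give it to
  player $i$. If player $j$ holds it, use (c) to split it into two
  slices, each of $\nu_j$-measure at least $\nu_j(I)/(2\gamma)$. Give
  player $i$ the one of larger $\nu_i$-measure and player $j$ the
  other. In both cases \eqref{eq:insert} follows, and by induction $W$
  is always positive.

  Now run Mechanism~\ref{mech:main}, using the partitions of (c) in
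  the construction of Lemma~\ref{lem:fraction}. The first part of that
  lemma used only that the $K$ slices partition $I$, so it still
  holds, and so does the proof of Proposition~\ref{prop:truthful}.
  Finally, in every outcome,
  \[
    \nu_i(C_i)\ge\frac{\nu_i(I_i)}{\gamma K}
    \ge\frac{f_i\,\nu_i(I_i)}{2\gamma}
    =\frac{W}{2\gamma W_{-i}}
    \ge\frac1{8\beta\gamma^2k} . \qedhere
  \]
\end{proof}

\subsection{Two regular families}
A {\em graphical cake} is a finite connected graph whose edges are
copies of $[0,1]$. Its slices are the connected finite unions of
closed subintervals of edges, and all non-atomic Borel probability
measures are admissible. Thus disjoint slices may share finitely many
points. We use the following theorem of~\cite{BESS}: for any graphical
cake and any $m$ such measures $\nu_1,\ldots,\nu_m$, there are
disjoint slices $I_1,\ldots,I_m$ with $\nu_j(I_j)\ge1/(2m-1)$ for all
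$j$.

\begin{corollary}
  On every graphical cake there is a truthful mechanism that
  guarantees $1/(32k)$.
\end{corollary}
\begin{proof}
  We show that the slices are $(1,2)$-regular.

  A slice meets each edge in at most two intervals. A maximizing
  sequence of tuples therefore has a subsequence along which all
  endpoints converge. The limits are connected and disjoint, and the
  values converge because there are no atoms. This gives (a).

  The complement of $m$ disjoint slices has finitely many components.
  Since the graph is connected, the closure of each of them touches
  one of the slices, and we add it to that slice. The result is a
  partition into $m$ slices, which gives (b).

  A slice $I$ of positive measure is itself a graphical cake. Apply
  the theorem of~\cite{BESS} to it, with $m$ copies of the normalized
  restriction of $\nu$. Then enlarge the resulting slices to cover
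  $I$, as in the previous paragraph. This gives (c).
\end{proof}

\begin{corollary}
  Let the cake be $[0,1]^2$, let the slices be the closed
  axis-parallel rectangles in it, and let all probability measures
  with a density be admissible. Then there is a truthful mechanism
  that guarantees $1/(32k)$.
\end{corollary}
\begin{proof}
  We show that the slices are $(4,1)$-regular. The corners of disjoint
  rectangles range over a compact set and the values are continuous in
  them, which gives (a). Vertical cuts give (c).

  For (b), sweep a vertical line across the cake, ignoring slices of
  zero area. The part of the line outside the $m$ given slices is a
  union of segments, and each segment traces a rectangle for as long
  as it stays unchanged. Apart from at most one initial segment, each
  new segment either ends at a left corner of a slice or contains the
  right side of a slice. The complement is thus partitioned into at
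  most $3m+1$ rectangles, and there are at most $4m+1$ parts in all.
\end{proof}

\appendix
\section{Complete divisions admit no guarantee}
\label{app:complete}
We return to the cake $[0,1)$. Suppose that a complete truthful
mechanism guarantees $\alpha$, where $0<\alpha\le1$. Fix integers
$q>3/\alpha$ and $T\ge2(q-1)/\alpha$, and let $\eps=\alpha/4$.

Call $[1/3,2/3)$ the {\em cell} of depth zero. Cut each cell $J$ of
depth less than $T$ into $q$ cells of equal length and of the next
depth, named $J^1,\ldots,J^q$ from left to right. Let $\sigma$ be the
probability measure on $[1/3,2/3)$ that has constant density on each
cell of depth $T$, and that satisfies
\[
  \sigma(J^2)=(1-\eps)\,\sigma(J),\qquad
  \sigma(J^r)=\frac{\eps}{q-1}\,\sigma(J)\quad(r\ne2)
\]
for every cell $J$ of smaller depth. Let
\[
  \mu_1=\Big(1-\frac\alpha2\Big)\lambda_{[0,1/3)}+\frac\alpha2\,\sigma .
\]
This measure has a piecewise constant density and is positive on every
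cell.

Throughout, players $3,\ldots,k$, if there are any, declare
$\lambda_{[2/3,1)}$. For a cell $J$, let $D_J$ be the random slice of
player 2 when she declares $\lambda_J$ and player 1 declares $\mu_1$.
The key step is that player 2 rarely receives any of the left end of
the cell that she declares.

\begin{lemma}
  \label{lem:left}
  For every cell $J$ of depth less than $T$,
  $\P[D_J\cap J^1\ne\emptyset]\le\alpha/2$.
\end{lemma}
\begin{proof}
  Write $J=[a,b)$, and let player 2 declare $\lambda_J$. All
  statements about outcomes below hold with probability one.

  Suppose first that player 1 declares $\lambda_{J^3}$. Then her slice
  meets $J^3$. A slice to the left of hers ends before the right
  endpoint of $J^3$. It is therefore worth at most $3/q<\alpha$ to
  player 2, and nothing to players $3,\ldots,k$. So no other player
  has a slice to the left of hers. Since the division is complete, her
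  slice starts at $0$, and hence contains $[0,a)\cup J^1\cup J^2$. Its
  $\mu_1$-measure is at least
  \begin{equation}
    \label{eq:deviation}
    \mu_1([0,b))-\eps\,\mu_1(J) .
  \end{equation}

  Suppose now that player 1 declares $\mu_1$. Her slice $C_1$ meets
  $[0,1/3)$, because the rest of the cake is worth only $\alpha/2$ to
  her. The slice $D_J$ meets $J$. Thus $C_1$ lies to the left of
  $D_J$, and $C_1\subseteq[0,b)$. If moreover $D_J$ meets $J^1$, then
  $C_1$ misses all of $J^2$. Writing $p=\P[D_J\cap J^1\ne\emptyset]$,
  we get
  \[
    \E[\mu_1(C_1)]\le\mu_1([0,b))-p\,(1-\eps)\,\mu_1(J) .
  \]
  By truthfulness, the left side is at least \eqref{eq:deviation}.
  Since $\mu_1(J)>0$, it follows that
  $p\le\eps/(1-\eps)\le\alpha/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
  For a cell $J$ let $u(J)=\E[\lambda_J(D_J)]$. The guarantee gives
  $\alpha\le u(J)\le1$.

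  Let $J$ have depth less than $T$. If the true measure of player 2 is
  $\lambda_{J^r}$, she does not gain by declaring $\lambda_J$, and so
  $\E[\lambda_{J^r}(D_J)]\le u(J^r)$. By Lemma~\ref{lem:left} we also
  have $\E[\lambda_{J^1}(D_J)]\le\alpha/2$. As $\lambda_J$ is the
  average of the measures $\lambda_{J^r}$,
  \[
    q\,u(J)=\sum_{r=1}^q\E[\lambda_{J^r}(D_J)]
    \le\frac\alpha2+(q-1)\max_{r\ge2}u(J^r) .
  \]
  Using $u(J)\ge\alpha$, we find a cell $J^r$ with
  \[
    u(J^r)\ge u(J)+\frac{\alpha}{2(q-1)} .
  \]
  Starting at the cell of depth zero and repeating this $T$ times, we
  reach a cell $J$ with
  \[
    u(J)\ge\alpha+\frac{T\alpha}{2(q-1)}>1 ,
  \]
  a contradiction. Every measure used in the argument has a piecewise
  constant density.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon. Splitting necklaces. {\em Advances in
  Mathematics}, 63:247--253, 1987.

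\bibitem{ABKR} E.~R. Arunachaleswaran, S.~Barman, R.~Kumar, and
  N.~Rathi. Fair and efficient cake division with connected pieces. In
  {\em Proc. WINE}, 2019.

\bibitem{BF} M.~Babaioff and G.~Frosh. On the limitations of truthful
  maximin share approximation. arXiv:2611.41740, 2026.

\bibitem{BCHTW} X.~Bei, N.~Chen, G.~Huzhang, B.~Tao, and J.~Wu. Cake
  cutting: envy and truth. In {\em Proc. IJCAI}, 2017.

\bibitem{BESS} X.~Bei, E.~Elkind, E.~Segal-Halevi, and W.~Suksompong.
  Dividing a graphical cake. {\em SIAM Journal on Discrete
  Mathematics}, 39, 2025.

\bibitem{BTWY} X.~Bei, B.~Tao, J.~Wu, and M.~Yang. The incentive
  guarantees behind Nash welfare in divisible resources allocation. In
  {\em Proc. WINE}, 2023.

\bibitem{BM} S.~Br\^anzei and P.~B. Miltersen. A dictatorship theorem
  for cake cutting. In {\em Proc. IJCAI}, 2015.

\bibitem{BST} X.~Bu, J.~Song, and B.~Tao. On existence of truthful
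  fair cake cutting mechanisms. {\em Artificial Intelligence}, 319,
  2023.

\bibitem{CLPP} Y.~Chen, J.~K. Lai, D.~C. Parkes, and A.~D. Procaccia.
  Truth, justice, and cake cutting. {\em Games and Economic Behavior},
  77:284--297, 2013.

\bibitem{CGG} R.~Cole, V.~Gkatzelis, and G.~Goel. Mechanism design for
  fair division: allocating divisible items without payments. In {\em
  Proc. EC}, 2013.

\bibitem{DS} L.~E. Dubins and E.~H. Spanier. How to cut a cake fairly.
  {\em American Mathematical Monthly}, 68:1--17, 1961.

\bibitem{MTW} M.~Ma, B.~Tao, and F.~Wang. Truthful-in-expectation
  mechanism with constant maximin-share guarantee. arXiv:2609.35670,
  2026.

\bibitem{ML} V.~Menon and K.~Larson. Deterministic, strategyproof, and
  fair cake cutting. In {\em Proc. IJCAI}, 2017.

\bibitem{MT} E.~Mossel and O.~Tamuz. Truthful fair division. In {\em
  Proc. SAGT}, 2010.

\bibitem{OS} J.~Ortega and E.~Segal-Halevi. Obvious manipulations in
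  cake-cutting. {\em Social Choice and Welfare}, 59, 2022.

\bibitem{SNHA} E.~Segal-Halevi, S.~Nitzan, A.~Hassidim, and Y.~Aumann.
  Fair and square: cake-cutting in two dimensions. {\em Journal of
  Mathematical Economics}, 70:1--28, 2017.

\bibitem{St} W.~Stromquist. How to cut a cake fairly. {\em American
  Mathematical Monthly}, 87:640--644, 1980.

\bibitem{Tao} B.~Tao. On existence of truthful fair cake cutting
  mechanisms. In {\em Proc. EC}, 2022.

\end{thebibliography}
\end{document}
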